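# Stacked elastic nets attain the Bayes message passing risk: the limits of ensembles of penalized estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ensemble of penalized estimators solves many convex programs separately and combines the solutions linearly. We determine the smallest prediction risk attainable in this way, for linear regression with isotropic Gaussian features, i.i.d. coefficients, and proportional sample size and dimension. It equals the risk of Bayes approximate message passing, which is conjectured to be the best possible in polynomial time. For every sub-Gaussian coefficient distribution and every subsample fraction, however small, a finite linear combination of elastic net fits with random penalty weights comes arbitrarily close to this risk. Corrected generalized cross-validation finds such a combination without knowledge of the coefficient distribution or the noise level. Stacking therefore breaks the known barrier for convex penalties, whereas averaging with nonnegative weights never does. No ensemble of separable strongly convex penalized estimators improves on message passing. For bounded coefficients and small subsamples, neither does an ensemble of arbitrary learners whose total size is bounded. The main proof continues the limiting overlap of two fits analytically, from convex problems to non-convex ones.

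## 1 Introduction

Ensemble methods fit several predictors and combine them. Bagging averages fits on random subsamples (Breiman, 1996a), and stacking chooses the weights from the data (Wolpert, 1992; Breiman, 1996b). For ensembles of penalized least-squares estimators with $n\asymp p$, two parts of a theory are in place. The limiting risk of a given ensemble can be computed (Patil and Du, 2023; Koriyama et al., 2024). It can also be estimated from the training data, by the corrected generalized cross-validation (CGCV) of Bellec et al. (2023). Both serve to tune the ensemble, but neither says what tuning can achieve. This is our first question:

> How small can the risk of an ensemble of penalized estimators be?

There are two natural benchmarks. Celentano and Montanari (2022) proved a lower bound $R_{\rm cvx}$ on the risk of a single convex penalized estimator. Bayes approximate message passing (Bayes-AMP), a non-convex iterative algorithm that uses the true prior, attains a risk $R_{\rm alg}\le R_{\rm cvx}$. At high signal-to-noise ratio the inequality is strict whenever the prior is not log-concave, which includes sparse priors.

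Each member of an ensemble is subject to the convex barrier. The members do not communicate, and each may see only a small part of the data. We show that the answer is nevertheless $R_{\rm alg}$. The optimal ensemble depends on the prior, which leads to our second question:

> Can an optimal ensemble be found from the data alone?

We show that it can, using the risk estimates that underlie CGCV.

### 1.1 Summary of results

1. **Stacking attains the risk of Bayes-AMP.** For every subsample fraction $c\in(0,1]$ and every $\epsilon>0$, some finite linear combination of elastic net fits has limiting risk at most $R_{\rm alg}+\epsilon$ (Theorem 1). In the absence of a computational gap, it approximates the posterior mean (Corollary 1).

2. **One procedure works for all priors.** Minimizing a corrected GCV criterion over the weights of a fixed list of elastic nets attains $R_{\rm alg}$ as the list grows (Theorem 2).

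3. **Sharpness, and the need for negative weights.** No combination of separable strongly convex fits has risk below $R_{\rm alg}$. No weighted average of them has risk below $R_{\rm cvx}$ (Theorem 3).

4. **Better base learners do not help.** For bounded priors and small subsamples, $R_{\rm alg}$ is also a lower bound for ensembles of arbitrary learners of bounded total size, with no restriction on computation (Theorem 4).

### 1.2 Related work

**Ensemble risk analysis.** Subsampled ridge ensembles are asymptotically equivalent to ridge regression (Du et al., 2023; Patil and Du, 2023). Obuchi and Kabashima (2019) and Takahashi (2023) study resampled lasso and elastic net fits through message passing. Koriyama et al. (2024) derive the limiting risk for general separable penalties, and observe that tuned subsampling can improve on the tuned lasso. Our Proposition 1 is a version of their characterization for penalties that vary randomly across coordinates. Such penalties appear in the randomized lasso of Meinshausen and Bühlmann (2010).

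**Stacking and aggregation.** Breiman (1996b) recommended nonnegative weights, and Chen et al. (2023) prove gains from such weights for nested projections. Aggregation theory compares a procedure with the best combination in a given dictionary (Tsybakov, 2003). Here we identify the risk of the best combination itself.

**Convex and computational barriers.** The closest work is Celentano and Montanari (2022); see Tan et al. (2026) for rotationally invariant designs. Celentano and Montanari also show that nonlinear post-processing of one convex fit nearly closes the gap when $n/p$ is large. Theorem 1 closes it for every $n/p$, using only linear combinations. We know of no earlier result of this kind.

Bayes-AMP is optimal, in various models, among first-order methods (Celentano et al., 2020; Montanari and Wu, 2022) and among low-degree polynomials (Montanari and Wein, 2025; Li, 2026; Fu et al., 2026). Theorem 3(a) is in the spirit of the first-order results. Theorem 4 restricts the number of samples each learner sees, and leaves its degree and running time free.

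**Techniques.** The use of AMP to analyze a convex program follows Bayati and Montanari (2012) and Donoho and Montanari (2016). Our extrapolation lemma is a classical argument of Runge type. Related uses of extrapolation include Barvinok (2016) for partition functions and Bach (2021) for regularization bias. Lemma D.1 is an instance of the area argument of Méasson et al. (2008) and Reeves and Pfister (2019).

### 1.3 Organization

Section 2 defines the ensembles and the benchmarks. Section 3 describes the stacking procedure. Section 4 states the theorems and outlines their proofs, and Section 5 discusses limitations. Complete proofs are in the supplement.

## 2 Background

### 2.1 Ensemble estimator and prediction risk

**Assumption 1 (Data).** We observe $y_i=x_i^\top\beta_0+\varepsilon_i$ for $i\in[n]$, where $x_i\sim N(0,I_p/p)$ and $\varepsilon_i\sim N(0,\sigma^2)$ with $\sigma>0$. The coordinates of $\beta_0$ have a fixed sub-Gaussian law $\pi$. All these variables are independent, and $n/p\to\delta\in(0,\infty)$.

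This assumption is in force throughout. The prediction risk of $b\in\mathbb R^p$ is $R(b)=\sigma^2+\|b-\beta_0\|^2/p$.

**Definition 1 (Types).** A *type* is a pair $(c,P)$. Here $c\in(0,1]$, and $P$ is a finitely supported distribution on closed, proper, strongly convex functions $\rho:\mathbb R\to(-\infty,\infty]$.

Given types $(c_m,P_m)_{m\in[M]}$, draw uniform subsets $I_m\subset[n]$ of size $\lfloor c_mn\rfloor$ and penalties $\rho_{m1},\dots,\rho_{mp}\sim P_m$. All draws are independent of each other and of the data. The component estimators are
$$
\hat\beta_m=\arg\min_{b\in\mathbb R^p}\ \frac12\sum_{i\in I_m}(y_i-x_i^\top b)^2+\sum_{j=1}^p\rho_{mj}(b_j).\tag{1}
$$
An *elastic net type* is one whose penalties have the form
$$
\rho(b)=\lambda_+\max(b,0)+\lambda_-\max(-b,0)+\tfrac{\mu}{2}b^2,\qquad \lambda_\pm\ge0,\ \mu>0 .
$$
When $\lambda_+=\lambda_-$, this is the usual elastic net with coordinatewise penalty weights.

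The ensemble with weights $w\in\mathbb R^M$ is $\tilde\beta_w=\sum_m w_m\hat\beta_m$. If the weights sum to one, then
$$
R(\tilde\beta_w)=\sum_{m,\ell}w_mw_\ell R_{m\ell},\qquad R_{m\ell}=\sigma^2+\frac1p\langle\hat\beta_m-\beta_0,\hat\beta_\ell-\beta_0\rangle.\tag{2}
$$

### 2.2 Two benchmarks

Let $B\sim\pi$ and $Z\sim N(0,1)$ be independent. For $\eta:\mathbb R\to\mathbb R$ and $q>0$, put
$$
r(\eta,q)=\mathbb E\big[(\eta(B+\sqrt qZ)-B)^2\big].
$$
Let $\operatorname{mmse}(q)$ be the infimum over all measurable $\eta$. It is attained by $\eta_q^\star(x)=\mathbb E[B\mid B+\sqrt qZ=x]$. Let $\operatorname{cvx}(q)$ be the infimum over nondecreasing 1-Lipschitz $\eta$, which are exactly the proximal maps of closed proper convex functions. Define
$$
q_{\rm alg}=\sup\{q:\delta q\le\sigma^2+\operatorname{mmse}(q)\},\qquad q_{\rm cvx}=\sup\{q:\delta q\le\sigma^2+\operatorname{cvx}(q)\},\tag{3}
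$$
and set $R_{\rm alg}=\delta q_{\rm alg}$ and $R_{\rm cvx}=\delta q_{\rm cvx}$. Clearly $R_{\rm alg}\le R_{\rm cvx}$.

The function mmse is continuous, nondecreasing and bounded. Hence $R_{\rm alg}=\sigma^2+\operatorname{mmse}(q_{\rm alg})$, and the sequence
$$
q_0=\infty,\qquad q_{t+1}=\{\sigma^2+\operatorname{mmse}(q_t)\}/\delta\tag{4}
$$
decreases to $q_{\rm alg}$. This is the state evolution of Bayes-AMP, whose limiting risk is therefore $R_{\rm alg}$. The number $R_{\rm cvx}$ is the convex barrier.

**Example 1 (The gap can be exponential).** Let $\pi$ be uniform on $\{\pm1\}$, fix $\delta>1$, and let $\sigma\to0$. Since $\operatorname{mmse}(q)\le\min\{q,2e^{-1/(2q)}\}$,
$$
R_{\rm alg}-\sigma^2\le2e^{-(\delta-1)/(2\sigma^2)}.
$$
On the other hand, a 1-Lipschitz $\eta$ satisfies $(1-\eta(1-x))^2+(1+\eta(x-1))^2\ge2x^2$ for $x\in[0,1]$. Hence $\operatorname{cvx}(q)\ge(1/2-o(1))q$ as $q\to0$, and
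$$
R_{\rm cvx}-\sigma^2\ge(1-o(1))\,\frac{\sigma^2}{2\delta-1}.
$$

### 2.3 Joint asymptotics of the components

For a type $(c,P)$, consider the following system in $\tau,\gamma>0$:
$$
c\delta\tau^2=\sigma^2+\mathbb E\big[(\eta(B+\tau Z)-B)^2\big],\qquad \gamma(c\delta-d)=1,\qquad d:=\mathbb E[\eta'(B+\tau Z)].\tag{5}
$$
Here $\eta=\operatorname{prox}_{\gamma\rho}$ is random, with $\rho\sim P$ independent of $(B,Z)$.

Given solutions for $M$ types, let $\eta_1,\dots,\eta_M$ be the corresponding independent random maps. For $m\ne\ell$ and $|q|\le\tau_m\tau_\ell$, define
$$
T_{m\ell}(q)=\delta^{-1}\Big\{\sigma^2+\mathbb E\big[(\eta_m(B+G_m)-B)(\eta_\ell(B+G_\ell)-B)\big]\Big\}.\tag{6}
$$
The pair $(G_m,G_\ell)$ is centered Gaussian, independent of everything else, with variances $\tau_m^2,\tau_\ell^2$ and covariance $q$.

**Proposition 1 (Joint asymptotics).** System (5) has a solution for every type. Fix any solutions for $M$ given types.

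(a) Each $T_{m\ell}$ is a contraction of $[-\tau_m\tau_\ell,\tau_m\tau_\ell]$. Let $\Gamma_{m\ell}$ be its fixed point, and let $\Gamma_{mm}=\tau_m^2$. Then $\Gamma\succeq0$.

(b) Let $G\sim N(0,\Gamma)$ be independent of $(B,\eta_1,\dots,\eta_M)$. For Lipschitz $\phi,\psi:\mathbb R^{M+1}\to\mathbb R$, in probability,
$$
\frac1p\sum_j(\phi\psi)(\beta_{0j},\hat\beta_{1j},\dots,\hat\beta_{Mj})\to\mathbb E\big[(\phi\psi)(B,\eta_1(B+G_1),\dots,\eta_M(B+G_M))\big].
$$
In particular $R_{m\ell}\to\mathcal R_{m\ell}$, where $\mathcal R_{m\ell}=\delta\Gamma_{m\ell}$ for $m\ne\ell$ and $\mathcal R_{mm}=c_m\delta\tau_m^2$.

(c) For elastic net types with fixed fractions and fixed numbers of atoms, $\mathcal R$ is continuous in the probabilities and parameters of the atoms.

## 3 Proposed stacking procedure

Suppose all subsamples have size $k=\lfloor cn\rfloor$. Let $\mathrm{df}_m=\operatorname{tr}[\partial(X\hat\beta_m)/\partial y]$. The CGCV criterion of Bellec et al. (2023) is derived from the following estimates of the terms in (2):
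$$
\hat R_{m\ell}=\frac{\langle y-X\hat\beta_m,\ y-X\hat\beta_\ell\rangle}{n-\mathrm{df}_m-\mathrm{df}_\ell+\mathrm{df}_m\mathrm{df}_\ell\,|I_m\cap I_\ell|/k^2}.\tag{7}
$$

**Definition 2 (Stacked elastic net).** Fix $c\in(0,1]$. List the elastic net types with fraction $c$ and rational probabilities and parameters, so that each appears infinitely often. Fit the first $M$ types in the list. The *stacked elastic net* is $\tilde\beta_{\hat w}$, where
$$
\hat w\in\arg\min_{w\in W_M}w^\top\hat Rw,\qquad W_M=\Big\{w\in\mathbb R^M:\ \sum_mw_m=1,\ \|w\|_1\le M\Big\}.
$$

The procedure does not use $\pi$ or $\sigma$, and its $M$ fits can be computed in parallel. Replacing $\hat R$ by its positive semidefinite part makes the last step convex and does not affect the results.

## 4 Asymptotic analysis

### 4.1 Guarantees for stacked elastic nets

**Theorem 1 (Stacking attains the risk of Bayes-AMP).** Let $c\in(0,1]$ and $\epsilon>0$. There exist $M$, elastic net types $(c,P_1),\dots,(c,P_M)$, and real weights $w$ summing to one, none depending on $n$, with the following property. The risk $R(\tilde\beta_w)$ converges, in probability and in mean, to a constant that is at most
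$$
R_{\rm alg}+\epsilon .
$$
If $\pi$ is symmetric, all penalties can be taken with $\lambda_+=\lambda_-$.

The value $R_{\rm alg}$ is the benchmark for the full data set, although each fit sees only a fraction $c$ of it.

**Theorem 2 (Adaptivity).** For every $\pi,\sigma,\delta$ and $c$, the risk of the stacked elastic net with $M$ components converges in probability to a constant $\mathcal R^{(M)}$. Moreover, $\mathcal R^{(M)}$ decreases to $R_{\rm alg}$ as $M\to\infty$.

Let $\beta^\star=\mathbb E[\beta_0\mid X,y]$. The model has *no computational gap* if $\mathbb E R(\beta^\star)\to R_{\rm alg}$. The variational formula of Reeves and Pfister (2019) and Barbier et al. (2019) describes when this happens.

**Corollary 1 (Bayes optimality).** If there is no computational gap, the ensemble of Theorem 1 satisfies $\limsup_n\mathbb E\|\tilde\beta_w-\beta^\star\|^2/p\le\epsilon$.

This follows from the identity $\mathbb E\|\tilde\beta_w-\beta^\star\|^2/p=\mathbb ER(\tilde\beta_w)-\mathbb ER(\beta^\star)$.

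### 4.2 Lower bounds

**Theorem 3 (Ensembles of penalized estimators).** Fix any $M$ types, possibly with different subsample fractions.

(a) Applying a Lipschitz function $\phi:\mathbb R^M\to\mathbb R$ coordinatewise to $(\hat\beta_1,\dots,\hat\beta_M)$ gives limiting risk at least $R_{\rm alg}$. Also, $R(\tilde\beta_{\hat w})\ge R_{\rm alg}-o_{\mathbb P}(1)$ for any data-dependent weights $\hat w=O_{\mathbb P}(1)$.

(b) If the data-dependent weights are nonnegative and sum to one, then $R(\tilde\beta_{\hat w})\ge R_{\rm cvx}-o_{\mathbb P}(1)$.

Thus $R_{\rm alg}$ is exactly the infimum of the limiting risks of penalized ensembles. When $R_{\rm alg}+\epsilon<R_{\rm cvx}$, some weight in Theorem 1 must be negative. In Example 1, stacking reaches an exponentially small excess risk, while every weighted average has excess risk at least of order $\sigma^2$.

The last theorem allows any base learner, including the exact posterior mean on a subsample.

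**Theorem 4 (Ensembles of arbitrary learners).** Suppose $\pi$ is supported in $[-A,A]$, and let $0<c<\min\{1,\sigma^4/(\delta A^4)\}$. Let $f=\sum_{m=1}^{M_n}f_m$, with $M_n$ arbitrary. Each $f_m\in\mathbb R^p$ is a measurable function of $(x_i,y_i)_{i\in I_m}$ and of auxiliary randomness, with $|I_m|\le cn$. The sets $I_m$ and the auxiliary randomness are independent of $(X,y,\beta_0)$. If
$$
W:=\sup_n\sum_m\big(\mathbb E\|f_m\|^2/p\big)^{1/2}<\infty,
$$
then $\liminf_n\mathbb ER(f)\ge R_{\rm alg}$.

The ensembles of Theorem 1 belong to this class, so the bound is sharp. This characterizes $R_{\rm alg}$ without any reference to computation, even when the Bayes risk is strictly smaller.

### 4.3 Proof outlines

**Attainability.** We choose types that share a solution $\tau$ of (5), and index them by the probabilities $a$ that they give to different proximal maps. The map (6) is then bilinear in the two indices. Its fixed point $Q(a,a')$ is the limiting overlap of two fits, divided by $\delta$.

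Equation (6) still makes sense when the entries of $a$ are negative or complex, although no convex program corresponds to them. Signed mixtures of elastic net proximal maps, after Gaussian smoothing, can approximate the Bayes denoiser. We show that $Q$ is holomorphic on a connected domain containing both true probability vectors and a signed mixture $a^*$ with $Q(a^*,a^*)<q_{\rm alg}+\epsilon$.

Connectedness is where $q_{\rm alg}$ enters. The domain can be extended to smaller $q$ as long as $\sigma^2+\operatorname{mmse}(q)<\delta q$. Evaluation of a holomorphic function at $a^*$ can then be approximated by a linear combination of evaluations at probability vectors. The coefficients of this combination are the stacking weights.

**Lower bounds.** For Theorem 3(a), we show that the noises $G_m$ share a common component of variance $q_{\rm alg}$. For part (b), optimality of the weights gives a common component on their support, and an average of proximal maps is again a proximal map. For Theorem 4, we show that the error of Bayes-AMP on the full data is nearly orthogonal to every function of a small subsample.

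## 5 Discussion

In this model, parallel convex fits followed by one linear combination are exactly as powerful as Bayes-AMP. Three limitations of the results suggest further work.

**Size of the ensemble.** The ensemble is fixed before $n\to\infty$. We give no bound on $M$ or $\|w\|_1$ in terms of $\epsilon$. Extrapolation can require very large weights, so we make no claim about performance at moderate sample sizes.

**Other models.** We treat isotropic Gaussian features, i.i.d. coefficients and the squared loss. Correlated features and generalized linear models are not covered.

**Large subsamples and unbounded weights.** Theorem 4 needs some restriction on $c$, because $c=1$ allows the posterior mean. We do not identify the largest admissible $c$, and we do not treat growing $W$.

## References

- Bach, F. (2021). On the effectiveness of Richardson extrapolation in data science. *SIAM J. Math. Data Sci.* 3.
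- Barbier, J., Krzakala, F., Macris, N., Miolane, L., and Zdeborová, L. (2019). Optimal errors and phase transitions in high-dimensional generalized linear models. *PNAS* 116.
- Barvinok, A. (2016). *Combinatorics and Complexity of Partition Functions*. Springer.
- Bayati, M. and Montanari, A. (2011). The dynamics of message passing on dense graphs, with applications to compressed sensing. *IEEE Trans. Inf. Theory* 57.
- Bayati, M. and Montanari, A. (2012). The LASSO risk for Gaussian matrices. *IEEE Trans. Inf. Theory* 58.
- Bellec, P. C., Du, J.-H., Koriyama, T., Patil, P., and Tan, K. (2023). Corrected generalized cross-validation for finite ensembles of penalized estimators. arXiv:2310.01374.
- Breiman, L. (1996a). Bagging predictors. *Mach. Learn.* 24.
- Breiman, L. (1996b). Stacked regressions. *Mach. Learn.* 24.
- Celentano, M. and Montanari, A. (2022). Fundamental barriers to high-dimensional regression with convex penalties. *Ann. Statist.* 50.
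- Celentano, M., Montanari, A., and Wu, Y. (2020). The estimation error of general first order methods. *COLT*.
- Chen, X., Klusowski, J. M., and Tan, Y. S. (2023). Error reduction from stacked regressions. arXiv:2309.09880.
- Donoho, D. and Montanari, A. (2016). High dimensional robust M-estimation: asymptotic variance via approximate message passing. *Probab. Theory Relat. Fields* 166.
- Du, J.-H., Patil, P., and Kuchibhotla, A. K. (2023). Subsample ridge ensembles: equivalences and generalized cross-validation. *ICML*.
- Fu, D., Jones, C., Sohn, Y., and Wein, A. S. (2026). Degree-$o(n)$ optimality of approximate message passing. arXiv:2611.35830.
- Gerbelot, C. and Berthier, R. (2023). Graph-based approximate message passing iterations. *Inf. Inference* 12.
- Guo, D., Shamai, S., and Verdú, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inf. Theory* 51.
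- Guo, D., Wu, Y., Shamai, S., and Verdú, S. (2011). Estimation in Gaussian noise: properties of the minimum mean-square error. *IEEE Trans. Inf. Theory* 57.
- Javanmard, A. and Montanari, A. (2013). State evolution for general approximate message passing algorithms, with applications to spatial coupling. *Inf. Inference* 2.
- Koriyama, T., Patil, P., Du, J.-H., Tan, K., and Bellec, P. C. (2024). Precise asymptotics of bagging regularized M-estimators. arXiv:2409.15252.
- Li, Z. (2026). Almost sharp equivalence between approximate message passing and low-degree polynomials. arXiv:2609.06988.
- Méasson, C., Montanari, A., and Urbanke, R. (2008). Maxwell construction: the hidden bridge between iterative and maximum a posteriori decoding. *IEEE Trans. Inf. Theory* 54.
- Meinshausen, N. and Bühlmann, P. (2010). Stability selection. *J. R. Stat. Soc. B* 72.
- Montanari, A. and Wein, A. S. (2025). Equivalence of approximate message passing and low-degree polynomials in rank-one matrix estimation. *Probab. Theory Relat. Fields* 191.
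- Montanari, A. and Wu, Y. (2022). Statistically optimal first order algorithms: a proof via orthogonalization. arXiv:2201.05101.
- Obuchi, T. and Kabashima, Y. (2019). Semi-analytic resampling in Lasso. *J. Mach. Learn. Res.* 20.
- Patil, P. and Du, J.-H. (2023). Generalized equivalences between subsampling and ridge regularization. *NeurIPS*.
- Reeves, G. and Pfister, H. D. (2019). The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact. *IEEE Trans. Inf. Theory* 65.
- Takahashi, T. (2023). Role of bootstrap averaging in generalized approximate message passing. arXiv:2302.00891.
- Tan, B., Yang, A., and Rush, C. (2026). Spectral dependence of convex regularization: fundamental limits under right-rotationally invariant designs. arXiv:2608.07432.
- Tsybakov, A. B. (2003). Optimal rates of aggregation. *COLT*.
- Wolpert, D. H. (1992). Stacked generalization. *Neural Networks* 5.

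# Supplement

Section A proves Proposition 1, and Section B proves Theorems 1 and 2. Sections C and D prove Theorems 3 and 4, without using Section B.

## A Proofs for Section 2

### A.1 State evolution

We use the state evolution theorem of Bayati and Montanari (2011), in the vector-valued form of Javanmard and Montanari (2013) and Gerbelot and Berthier (2023). We state it for linear row updates, with the usual deterministic Onsager coefficients.

Let the following four objects be independent.

- A matrix $X\in\mathbb R^{N\times p}$ with i.i.d. $N(0,1/p)$ entries, where $N/p$ has a positive finite limit.
- A vector $\varepsilon\sim N(0,\sigma^2I_N)$.
- I.i.d. copies $U_1,\dots,U_p$ of a variable $U$, consisting of a sub-Gaussian vector and a label from a finite set.
- Row weights $\omega_1,\dots,\omega_M\in\mathbb R^N$, with entries in a fixed finite set, whose joint empirical law converges in probability to a deterministic limit.

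Put $\kappa_m=\lim p^{-1}\sum_i\omega_{mi}$ and $\kappa_{m\ell}=\lim p^{-1}\sum_i\omega_{mi}\omega_{\ell i}$. Call a function *regular* if it is Lipschitz for each value of the label. Given regular functions $H_m^t$, start from $\xi_m^0=0$ and $g_m^{-1}=0$, and iterate
$$
h^t_{mj}=H_m^t(\xi^t_{mj},U_j),\qquad g_m^t=\omega_m\odot(\varepsilon-Xh_m^t+d_m^tg_m^{t-1}),\qquad \xi_m^{t+1}=X^\top g_m^t+\kappa_mh_m^t.\tag{A.1}
$$
Here $d_m^0=0$ and $d_m^t=\mathbb E[\partial_1H_m^t(G_m^t,U)]$ for $t\ge1$. The family $(G_m^t)$ is centered Gaussian and independent of $U$, with $G_m^0=0$ and
$$
\mathbb E[G_m^{t+1}G_\ell^{t'+1}]=\kappa_{m\ell}\Big\{\sigma^2+\mathbb E\big[H_m^t(G_m^t,U)H_\ell^{t'}(G_\ell^{t'},U)\big]\Big\}.\tag{A.2}
$$

**Lemma A.1 (State evolution; cited).** For regular $\phi,\psi$ involving finitely many iterates,
$$
p^{-1}\sum_j(\phi\psi)\big((\xi^t_{mj})_{m,t},U_j\big)\to\mathbb E\big[(\phi\psi)((G_m^t)_{m,t},U)\big]
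$$
in probability. Also, $\langle g_m^t,g_\ell^{t'}\rangle/p$ converges in probability to (A.2).

In our applications $U_j$ contains $\beta_{0j}$, and we write $b_m^t=\beta_0+h_m^t$. Then
$$
\varepsilon-Xh_m^t=y-Xb_m^t,\qquad \kappa_m\beta_0+\xi_m^{t+1}=X^\top g_m^t+\kappa_mb_m^t.\tag{A.3}
$$
So $\kappa_m\beta_0+\xi_m^{t+1}$ can be computed from $b_m^0,\dots,b_m^t$ and the observations with nonzero weight.

### A.2 Proof of Proposition 1

**Existence.** Let $\mu>0$ be a common modulus of strong convexity of the atoms of $P$. Then $0\le\eta'\le1/(1+\gamma\mu)$, so $0\le\gamma d\le1/\mu$. Let $e(\tau,\gamma)$ be the expectation in the first equation of (5). Both $e$ and $d=\mathbb E[Z\eta(B+\tau Z)]/\tau$ are continuous in $(\tau,\gamma)$.

Restrict $\gamma$ to $[\gamma_-,\gamma_+]=[1/(c\delta),(1+1/\mu)/(c\delta)]$. The function $F_2=\gamma(c\delta-d)-1$ is nonpositive at $\gamma_-$ and nonnegative at $\gamma_+$.

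Since $\eta$ is nondecreasing and 1-Lipschitz,
$$
\mathbb E(\eta(B+\tau Z)-\eta(B))^2\le\tau\,\mathbb E[Z(\eta(B+\tau Z)-\eta(B))]=\tau^2d .
$$
Thus $\sqrt e\le\tau\sqrt d+K$, where $K=\sup_{\gamma\in[\gamma_-,\gamma_+]}\|\eta(B)-B\|_{L^2}<\infty$. Put $\bar d=c\delta-1/\gamma_+\in(0,c\delta)$ and
$$
F_1=c\delta\tau^2-\sigma^2-\min\{e,(\tau\sqrt{\bar d}+K)^2\}.
$$
Then $F_1\le0$ at $\tau^2=\sigma^2/(c\delta)$, and $F_1\ge0$ for large $\tau$, uniformly in $\gamma$. The Poincaré–Miranda theorem gives a common zero of $F_1$ and $F_2$. At this zero $d=c\delta-1/\gamma\le\bar d$, so the minimum equals $e$ and (5) holds.

**Contraction.** By Cauchy–Schwarz and (5), $|T_{m\ell}|\le\sqrt{c_mc_\ell}\,\tau_m\tau_\ell$. Gaussian integration by parts and $(\eta')^2\le\eta'$ give
$$
0\le T_{m\ell}'(q)=\delta^{-1}\mathbb E[\eta_m'(B+G_m)\eta_\ell'(B+G_\ell)]\le\sqrt{d_md_\ell}/\delta<1 .
$$

**Convergence.** Apply Lemma A.1 with $\omega_{mi}=\mathbf 1\{i\in I_m\}/(c_m\delta)$. Then $\kappa_m=1$, $\kappa_{mm}=1/(c_m\delta)$, and $\kappa_{m\ell}=1/\delta$ for $m\neq\ell$. Let $U$ contain $B$, the penalties, and independent standard normal variables $Z_1,\dots,Z_M$. Take
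$$
H_m^0=\eta_m(B+\tau_mZ_m)-B,\qquad H_m^t(\xi,U)=\eta_m(B+\xi)-B\quad(t\ge1).
$$
By (5), $\operatorname{Var}G_m^t=\tau_m^2$ and $d_m^t=d_m$ for $t\ge1$. For $m\neq\ell$, the covariance of $G_m^t$ and $G_\ell^t$ is the $t$-th iterate of $T_{m\ell}$ from $0$. So the covariance matrix of $G^t$ tends to $\Gamma$, which proves (a).

Now fix $m$ and drop it from the notation. Define $\Phi$ as in (6), but with the same random map $\eta$ in both factors and with $c\delta$ in place of $\delta$. Then $\Phi(\tau^2)=\tau^2$, and $\Phi$ is a contraction with constant $d/(c\delta)<1$. The covariance $C_t=\mathbb E[G^tG^{t+1}]$ is the $t$-th iterate of $\Phi$ from $0$, so $C_t\to\tau^2$. By Lemma A.1, both $\|\xi^{t+1}-\xi^t\|^2/p$ and $\|g^t-g^{t-1}\|^2/p$ converge to $2(\tau^2-C_t)$.

Let $L$ be the coordinate projection onto $I$. For $t\ge1$, the definition of the proximal map shows that $(\xi^t-h^t)/\gamma$ is a subgradient of the penalty at $b^t$. From (A.1) and (5),
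$$
\xi^t-h^t=X^\top g^t+\xi^t-\xi^{t+1},\qquad L(y-Xb^t)=g^t/\gamma+d(g^t-g^{t-1}).
$$
Hence the objective in (1) has, at $b^t$, the subgradient
$$
(\xi^t-\xi^{t+1})/\gamma-dX^\top(g^t-g^{t-1}).
$$
Since $\|X\|_{\rm op}\to1+\sqrt\delta$, strong convexity gives $\|b^t-\hat\beta\|^2/p\le C(\tau^2-C_t)+o_{\mathbb P}(1)$, with $C$ independent of $t$. Part (b) follows from Lemma A.1 by letting $n\to\infty$ and then $t\to\infty$.

**Continuity.** Along a convergent sequence of elastic net parameters, $\mu$ and $K$ can be chosen uniformly. The solutions constructed above then stay in a compact rectangle. Any limit point of $((\tau_m,\gamma_m)_m,\Gamma)$ solves the equations for the limiting types. Part (b) holds for every solution, so this limit point yields the matrix $\mathcal R$ of the limiting types. This proves (c). ∎

## B Proofs of Theorems 1 and 2

### B.1 Mixtures of proximal maps

Let $\mathcal E$ be the set of functions $\eta=s\chi$, where $s\in(0,1)$ and
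$$
\chi(x)=\max(x-\theta_+,0)-\max(-x-\theta_-,0),\qquad\theta_\pm\ge0 .
$$

We first choose $\tau$. For $0<s<\min(1,c\delta)$, let
$$
V(s)=\frac{\sigma^2+(1-s)^2\,\mathbb EB^2}{c\delta-s^2}.
$$
This function is not constant, because $\sigma>0$. Fix $s_1,s_2$ and $\tau$ with $V(s_1)<\tau^2<V(s_2)$. Put $e_i(x)=s_ix$, which belongs to $\mathcal E$, and $\bar r=c\delta\tau^2-\sigma^2$. Since $\bar r-r(e_i,\tau^2)=(c\delta-s_i^2)(\tau^2-V(s_i))$,
$$
r(e_1,\tau^2)<\bar r<r(e_2,\tau^2).\tag{B.1}
$$

A *mixture* is a finitely supported function $a:\mathcal E\to\mathbb C$ satisfying
$$
\sum_\eta a(\eta)=1,\qquad\sum_\eta a(\eta)\,r(\eta,\tau^2)=\bar r.\tag{B.2}
$$
Write $\eta_a=\sum_\eta a(\eta)\eta$. Call $a$ *realizable* if $a\ge0$ and $d(a):=\mathbb E[\eta_a'(B+\tau Z)]<c\delta$. By (B.1), there is a realizable mixture $a^0$ with support $\{e_1,e_2\}$.

A realizable mixture defines an elastic net type with fraction $c$. Put $\gamma=1/(c\delta-d(a))$, and give probability $a(\eta)$ to the penalty $\rho$ with
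$$
\lambda_\pm=\theta_\pm/\gamma,\qquad\mu=(1/s-1)/\gamma .
$$
Then $\operatorname{prox}_{\gamma\rho}=\eta$, so $(\tau,\gamma)$ solves (5). All these types share the same $\tau$.

Let $\mathrm h_k$ be the orthonormal Hermite polynomials. For mixtures $a,a'$ and complex $z$ with $|z|\le\tau^2$, define
$$
\varphi_{a,k}=\tau^{-k}\,\mathbb E\big[(\eta_a(B+\tau Z)-B)\,\mathrm h_k(Z)\mid B\big],\qquad \Psi_{a,a'}(z)=\frac1\delta\Big\{\sigma^2+\sum_{k\ge0}z^k\,\mathbb E[\varphi_{a,k}\varphi_{a',k}]\Big\}.
$$
The series converges absolutely by Parseval's identity. It is affine in each mixture and holomorphic in $|z|<\tau^2$. By Mehler's formula, if two distinct components $m,\ell$ have realizable mixtures $a,a'$, then $T_{m\ell}=\Psi_{a,a'}$ on $[-\tau^2,\tau^2]$.

For $q\in[0,\tau^2]$, put $N_a(q)=\Psi_{a,\bar a}(q)$, where $\bar a$ is the complex conjugate. This is real, convex in $a$, and continuous in $q$. By Cauchy–Schwarz,
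$$
|\Psi_{a,a'}(z)|\le\sqrt{N_a(q)N_{a'}(q')}\qquad\text{for }|z|\le\sqrt{qq'}.\tag{B.3}
$$
For real $a$, Mehler's formula also gives
$$
\delta N_a(q)=\sigma^2+r(S_q\eta_a,q),\qquad S_q\eta(x):=\mathbb E\big[\eta\big(x+\sqrt{\tau^2-q}\,Z\big)\big].\tag{B.4}
$$

### B.2 Two approximation lemmas

**Lemma B.1 (Signed mixtures reach the Bayes denoiser).** For $0<q<\tau^2$, the infimum of $\delta N_a(q)$ over real mixtures is $\sigma^2+\operatorname{mmse}(q)$. If $\pi$ is symmetric, maps with $\theta_+=\theta_-$ suffice.

*Proof.* Let $\nu$ be the law of $Y=B+\sqrt qZ$. We claim that the vectors $(S_q\eta,\,1,\,r(\eta,\tau^2))$, for $\eta\in\mathcal E$, span a dense subspace of $L^2(\nu)\times\mathbb R^2$.

Suppose $(\psi,u,v)$ is orthogonal to all of them. For each $\chi$ and all $s\in(0,1)$,
$$
s\langle\psi,S_q\chi\rangle_\nu+u+v\,r(s\chi,\tau^2)=0 .
$$
The left side is a polynomial in $s$. Its quadratic coefficient is $v\,\mathbb E\chi(B+\tau Z)^2$, so $v=0$. It follows that $u=0$ and $\langle\psi,S_q\chi\rangle_\nu=0$.

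Let $f$ be the convolution of the finite signed measure $\psi\,d\nu$ with the $N(0,\tau^2-q)$ density. It is continuous, $\int(1+|x|)|f|<\infty$, and $\int\chi f=\langle\psi,S_q\chi\rangle_\nu=0$ for all $\theta_\pm\geq 0$. Differentiating twice in $\theta_+$ shows that $f=0$ on $(0,\infty)$. Differentiating twice in $\theta_-$ shows that $f=0$ on $(-\infty,0)$. Taking Fourier transforms gives $\psi=0$, which proves the claim.

We can therefore approximate $(\eta_q^\star,1,\bar r)$ by finite real combinations of these vectors. By (B.1), small multiples of the vectors for $e_1$ and $e_2$ correct the last two coordinates exactly. This yields real mixtures with $S_q\eta_a\to\eta_q^\star$ in $L^2(\nu)$. Now use (B.4) and the identity $r(\eta,q)=\operatorname{mmse}(q)+\|\eta-\eta_q^\star\|_\nu^2$.

If $\pi$ is symmetric, then $\eta_q^\star$ is odd. Repeat the argument in the odd subspace of $L^2(\nu)$, with $\theta_\pm=\theta$. Then $f$ is odd and $\int\chi f=2\int_\theta^\infty(x-\theta)f(x)\,dx$, so again $f=0$. ∎

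**Lemma B.2 (Extrapolation).** Let $\Omega\subset\mathbb C^D$ be open, connected and invariant under conjugation. Let $E\subset\Omega$ be a nonempty open subset of $\mathbb R^D$, and let $a^*\in\Omega\cap\mathbb R^D$. For every $\epsilon'>0$, there are $a_1,\dots,a_J\in E$ and real $v_1,\dots,v_J$ summing to one such that
$$
\Big|\sum_iv_if(a_i)-f(a^*)\Big|\le\epsilon'\sup_\Omega|f|
$$
for every bounded holomorphic function $f$ on $\Omega$.

*Proof.* Let $\mathcal H$ be the Hilbert space of holomorphic functions on $\Omega$ that are square integrable for the standard Gaussian measure. Point evaluations are continuous on $\mathcal H$, and $\|f\|_{\mathcal H}\le\sup|f|$.

If $f\in\mathcal H$ vanishes on $E$, all its Taylor coefficients at a point of $E$ vanish. Then $f=0$, because $\Omega$ is connected. Hence evaluations at points of $E$ span a dense subspace of the dual of $\mathcal H$. This gives the inequality with $\epsilon'/2$ and complex coefficients.

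Applying it to $z\mapsto\overline{f(\bar z)}$ shows that the conjugate coefficients work too. So do their real parts, by averaging. Taking $f=1$ shows that these sum to within $\epsilon'/2$ of one. Adjusting one coefficient finishes the proof. ∎

### B.3 Proof of Theorem 1

**Step 1: a finite dictionary.** By (B.4), strict convexity and (B.2),
$$
\delta N_{a^0}(\tau^2)=\sigma^2+r(\eta_{a^0},\tau^2)<\sigma^2+\bar r\le\delta\tau^2 .
$$
So there is $q^\circ\in(0,\tau^2)$ with $N_{a^0}(q^\circ)<q^\circ$. Let $q^*=\min\{q^\circ,\,q_{\rm alg}+\epsilon/(3\delta)\}$.

For every $q\in[q^*,q^\circ]$, some real mixture satisfies $N_a(q)<q$. For $q=q^\circ$, take $a^0$. Any other $q$ in this interval exceeds $q_{\rm alg}$. Then $\sigma^2+\operatorname{mmse}(q)<\delta q$ by (3), and Lemma B.1 applies.

The inequality $N_a(q)<q$ is an open condition on $q$. By compactness, finitely many real mixtures serve all $q\in[q^*,q^\circ]$. Let $\mathcal E_0\subset\mathcal E$ be a finite set that contains their supports, the maps $e_1,e_2$, and at least one other map.

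By (B.1), a mixture supported in $\mathcal E_0$ is determined affinely by its entries outside $\{e_1,e_2\}$, and these entries are free. This identifies such mixtures with $\mathbb C^D$, where $D=|\mathcal E_0|-2$. Real mixtures correspond to $\mathbb R^D$, and $a^0$ corresponds to the origin.

**Step 2: a connected domain.** Define
$$
\Omega_q=\{a\in\mathbb C^D:N_a(q)<q\},\qquad\Omega=\bigcup_{q\in[q^*,q^\circ]}\Omega_q .
$$
Each $\Omega_q$ in the union is nonempty, open, convex and invariant under conjugation. It therefore lies in one connected component of $\Omega$. A point of $\Omega_q$ belongs to $\Omega_{q'}$ for all $q'$ near $q$, so this component is locally constant in $q$. Hence $\Omega$ is connected.

For small $\varrho>0$, the cube $E=(0,\varrho)^D$ lies in $\Omega_{q^\circ}$ and consists of realizable mixtures. Indeed, $a^0(e_1)>0$, $a^0(e_2)>0$, $d(a^0)<c\delta$ and $N_{a^0}(q^\circ)<q^\circ$ are all strict inequalities. Fix also a real point $a^*\in\Omega_{q^*}$.

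**Step 3: continuation of the overlap.** Let $a\in\Omega_q$ and $a'\in\Omega_{q'}$. By (B.3), $|\Psi_{a,a'}(z)|<|z|$ on the circle $|z|=\sqrt{qq'}$. By Rouché's theorem, $z-\Psi_{a,a'}(z)$ has exactly one zero inside this circle, and the zero is simple. Call it $Q(a,a')$.

The discs for different admissible pairs $(q,q')$ are nested, so $Q(a,a')$ does not depend on the pair. By the implicit function theorem, $Q$ is holomorphic on $\Omega\times\Omega$. By construction,
$$
\sup_{\Omega\times\Omega}|Q|\le\tau^2,\qquad|Q(a^*,a^*)|<q^*.\tag{B.5}
$$
For real $a,a'$, uniqueness forces the zero to be real. For $a,a'\in E$, it is therefore the fixed point in Proposition 1(a). So two distinct components with mixtures $a,a'\in E$ have $\mathcal R_{m\ell}=\delta Q(a,a')$, including when $a=a'$.

**Step 4: the ensemble.** Take $a_i$ and $v_i$ from Lemma B.2, and write $\Lambda f=\sum_iv_if(a_i)-f(a^*)$. Then
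$$
\sum_{i,j}v_iv_jQ(a_i,a_j)-Q(a^*,a^*)=\Lambda Q(\cdot,a^*)+\Lambda Q(a^*,\cdot)+(\Lambda\otimes\Lambda)Q .
$$
The first two terms are each at most $\epsilon'\tau^2$ in modulus. The function $a'\mapsto\Lambda Q(\cdot,a')$ is holomorphic and bounded by $\epsilon'\tau^2$, so the third term is at most $\epsilon'^2\tau^2$. Choose $\epsilon'$ with $\delta(2\epsilon'+\epsilon'^2)\tau^2\le\epsilon/3$. By (B.5),
$$
\delta\sum_{i,j}v_iv_jQ(a_i,a_j)\le\delta q^*+\epsilon/3\le R_{\rm alg}+2\epsilon/3 .
$$

Fit $K$ components with each mixture $a_i$, and give each of them weight $v_i/K$. By (2) and Proposition 1, the risk converges in probability to
$$
\delta\sum_{i,j}v_iv_jQ(a_i,a_j)+\frac\delta K\sum_iv_i^2\big\{c\tau^2-Q(a_i,a_i)\big\}.
$$
For large $K$, this is at most $R_{\rm alg}+\epsilon$.

Elastic net penalties are minimized at zero, so $\|\hat\beta_m\|\le\|X\|_{\rm op}\|y\|/\mu_{\min}$, where $\mu_{\min}$ is the smallest ridge parameter used. The risk is therefore uniformly integrable and also converges in mean. For symmetric $\pi$, use the last sentence of Lemma B.1 and choose $\mathcal E_0$ among maps with $\theta_+=\theta_-$. ∎

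### B.4 Proof of Theorem 2

We use the following result of Bellec et al. (2023, Section 4.1). It combines their moment bound for the full-data estimator with their lower bound on its denominator. Consider a Gaussian linear model with covariance $\Sigma$ and independent uniform subsamples of size $k$. Suppose each penalty is finite and, after division by $k$, is $\mu'$-strongly convex with respect to $\Sigma$. The penalties may differ across components. If $1/\mu'$, $p/n$ and $n/k$ are bounded, then
$$
\hat R_{m\ell}-R_{m\ell}=O_{\mathbb P}(n^{-1/2})\sqrt{R_{mm}R_{\ell\ell}},
$$
uniformly over the signal and the penalties.

Apply this conditionally on $\beta_0$ and the penalties, with $\Sigma=I_p/p$ and $\mu'=\mu_{\min}p/k$. Together with Proposition 1, it shows that both $(\hat R_{m\ell})$ and $(R_{m\ell})$ converge in probability to $\mathcal R$. Since $W_M$ is compact,
$$
R(\tilde\beta_{\hat w})\to\mathcal R^{(M)}:=\min_{w\in W_M}w^\top\mathcal Rw .
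$$
The sets $W_M$ are nested after padding with zeros, so $\mathcal R^{(M)}$ is nonincreasing. It is at least $R_{\rm alg}$ by Theorem 3(a).

Given $\epsilon>0$, take the ensemble of Theorem 1. By Proposition 1(c), its types can be made rational at a cost of at most $\epsilon$ in limiting risk. For large $M$, these types appear among the first $M$ with the required multiplicities, and the weights lie in $W_M$. Hence $\mathcal R^{(M)}\le R_{\rm alg}+2\epsilon$ for large $M$. ∎

## C Proof of Theorem 3

**Lemma C.1.** If $\delta q\ge\sigma^2+\operatorname{cvx}(q)$, then $q\ge q_{\rm cvx}$.

*Proof.* Let $q'=\gamma^2q$ with $\gamma>1$, and let $\rho$ be closed, proper and convex. With $v=\sqrt qZ$, put
$$
u=\operatorname{prox}_\rho(B+v)-B,\qquad u'=\operatorname{prox}_{\gamma\rho}(B+\gamma v)-B .
$$
Then $v-u\in\partial\rho(B+u)$ and $v-u'/\gamma\in\partial\rho(B+u')$. Monotonicity of $\partial\rho$ gives $(u'-\gamma u)(u'-u)\le0$, so $|u'|\le\gamma|u|$. Thus $\operatorname{cvx}(q')\le\gamma^2\operatorname{cvx}(q)$, and
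$$
\sigma^2+\operatorname{cvx}(q')<\gamma^2\{\sigma^2+\operatorname{cvx}(q)\}\le\delta q'.
$$
So no $q'>q$ belongs to the set defining $q_{\rm cvx}$. ∎

**Part (a).** By (5), $\delta\tau_m^2\ge\sigma^2+\operatorname{cvx}(\tau_m^2)$. Lemma C.1 gives $\tau_m^2\ge q_{\rm cvx}\ge q_{\rm alg}$.

Define matrices $\Gamma^t$ with diagonal $(\tau_m^2)$ and off-diagonal entries $\Gamma^0_{m\ell}=q_{\rm alg}$ and $\Gamma^{t+1}_{m\ell}=T_{m\ell}(\Gamma^t_{m\ell})$. They converge to $\Gamma$. We show by induction that $\Gamma^t\succeq q_{\rm alg}\mathbf 1\mathbf 1^\top$. This is clear for $t=0$.

If it holds at $t$, write $G\sim N(0,\Gamma^t)$ as $\sqrt{q_{\rm alg}}\,Z\mathbf 1+G'$, with $G'$ independent of $Z$. Every function of $(\eta_m(B+G_m))_m$ is then a randomized function of $B+\sqrt{q_{\rm alg}}Z$. Let $v\in\mathbb R^M$ have sum $S$. Using $\delta\tau_m^2\ge c_m\delta\tau_m^2$ for the diagonal terms,
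$$
\delta\,v^\top\Gamma^{t+1}v\ \ge\ \sigma^2S^2+\mathbb E\Big(\sum_mv_m\eta_m(B+G_m)-SB\Big)^2\ \ge\ S^2\{\sigma^2+\operatorname{mmse}(q_{\rm alg})\}=\delta q_{\rm alg}S^2 .
$$
This completes the induction, and so $\Gamma\succeq q_{\rm alg}\mathbf 1\mathbf 1^\top$.

Apply the same decomposition to $\Gamma$. By Proposition 1(b), every Lipschitz combination has limiting risk at least $\sigma^2+\operatorname{mmse}(q_{\rm alg})=R_{\rm alg}$. The risk of a linear combination is a quadratic polynomial in $w$ with convergent coefficients. The bound is therefore uniform over bounded sets of weights.

**Part (b).** Let $w$ minimize $w^\top\mathcal Rw$ over the simplex, and write the minimum as $\delta\bar q>0$. By uniform convergence on the simplex, it suffices to show $\bar q\ge q_{\rm cvx}$.

We have $\Gamma=\mathcal R/\delta+\operatorname{diag}((1-c_m)\tau_m^2)$, and both terms are positive semidefinite. Write $G=\zeta+\zeta'$, with independent Gaussian vectors having these two covariances. Put $\bar\zeta=w^\top\zeta$, which has variance $\bar q$.

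Optimality of $w$ gives $(\mathcal Rw)_m=\delta\bar q$ whenever $w_m>0$. For such $m$, $\operatorname{Cov}(G_m,\bar\zeta)=\bar q$, so $G_m-\bar\zeta$ is independent of $\bar\zeta$. The function
$$
\bar\eta(x)=\sum_mw_m\,\mathbb E[\eta_m(x+G_m-\bar\zeta)]
$$
is nondecreasing and 1-Lipschitz. Conditioning on $(B,\bar\zeta)$ and using Jensen's inequality,
$$
\delta\bar q=\sigma^2+\mathbb E\Big(\sum_mw_m\eta_m(B+G_m)-B\Big)^2\ge\sigma^2+r(\bar\eta,\bar q)\ge\sigma^2+\operatorname{cvx}(\bar q).
$$
Lemma C.1 concludes the proof. ∎

## D Proof of Theorem 4

Write $\mathcal D_S=(x_i,y_i)_{i\in S}$, $k=\lfloor cn\rfloor$ and $\alpha=c\delta$. Since $\pi$ has bounded support, each $\eta_q^\star$ is Lipschitz and takes values in $[-A,A]$. All message passing estimates below are therefore bounded, and the limits in Lemma A.1 also hold in mean for them.

### D.1 The Bayes risk on a small subsample

Let $m_0(s)=\operatorname{mmse}(1/s)$. This function is continuously differentiable for $s>0$. Its derivative is minus the expected squared posterior variance (Guo et al., 2011), so $|m_0'|\le A^4$.

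Since $\alpha A^4/\sigma^4<1$, for $\alpha'\in[0,\alpha]$ and $s>0$ the map
$$
x\mapsto m_0\big(s+\alpha'/(\sigma^2+x)\big)\tag{D.1}
$$
is a contraction of $[0,\infty)$. Let $\mathsf m(\alpha',s)$ be its fixed point. Implicit differentiation gives
$$
\partial_{\alpha'}\mathsf m=\partial_s\mathsf m/(\sigma^2+\mathsf m).\tag{D.2}
$$

Let $Y_s=\beta_0+s^{-1/2}z$, with an independent $z\sim N(0,I_p)$. Define
$$
\mathcal M_p(i,s)=\mathbb E\|\beta_0-\mathbb E[\beta_0\mid\mathcal D_{[i]},Y_s]\|^2/p .
$$

**Lemma D.1.** For every $s>0$, $\liminf_n\mathcal M_p(k,s)\ge\mathsf m(\alpha,s)$.

*Proof.* Suppose $i/p\to\alpha'\in(0,\alpha]$. Run (A.1) on $i$ observations with row weights $1/\alpha'$, starting from $b^0=(\mathbb EB)\mathbf 1$. At each step, take the scalar posterior mean given $\beta_0+\xi^t$ and $Y_s$. By (A.3), this is an estimator. By (A.2), its limiting errors are the iterates of (D.1). Hence
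$$
\limsup\mathcal M_p(i,s)\le\mathsf m(\alpha',s).\tag{D.3}
$$

Let $J_p(s)=I(\beta_0;\mathcal D_{[k]}\mid Y_s)/p$ be the normalized conditional mutual information. The chain rule and the Gaussian maximum entropy bound give
$$
J_p(s)\le\frac1{2p}\sum_{i=0}^{k-1}\log\big(1+\mathcal M_p(i,s)/\sigma^2\big).\tag{D.4}
$$
The summands are bounded. By (D.3) and the reverse Fatou lemma,
$$
\limsup J_p(s)\le J(s):=\frac12\int_0^\alpha\log\big(1+\mathsf m(\alpha',s)/\sigma^2\big)\,d\alpha' .
$$

Both $J_p(s)$ and $J(s)$ vanish as $s\to\infty$, because $\mathcal M_p$ and $\mathsf m$ are at most $1/s$. The I-MMSE identity (Guo et al., 2005) states that the derivative in $s$ of the information carried by $Y_s$ is half the minimum mean squared error. It gives the first formula below, and (D.2) gives the second:
$$
J_p(s)=\frac12\int_s^\infty\{m_0(s')-\mathcal M_p(k,s')\}\,ds',\qquad J(s)=\frac12\int_s^\infty\{m_0(s')-\mathsf m(\alpha,s')\}\,ds'.
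$$
The integrands are nonnegative, so (D.3) and Fatou's lemma give $\liminf J_p(s)\ge J(s)$. Thus $J_p(s)\to J(s)$ for all $s>0$.

It follows that $\int_s^{s+h}\mathcal M_p(k,s')\,ds'\to\int_s^{s+h}\mathsf m(\alpha,s')\,ds'$ for every $h>0$. Since $\mathcal M_p(k,\cdot)$ is nonincreasing, dividing by $h$ and letting $h\to0$ proves the lemma. ∎

### D.2 Bayes-AMP is nearly orthogonal to small subsamples

Let $u^t$ be the Bayes-AMP estimate. It is defined by (A.1) with all row weights $1/\delta$, $u^0=(\mathbb EB)\mathbf 1$, and $u^t=\eta^\star_{q_t}(\beta_0+\xi^t)$, where $q_t$ is given by (4). By (A.3), it is a function of the data, and it is invariant under permutations of the observations. By Lemma A.1,
$$
\mathbb E\|u^t-\beta_0\|^2/p\to\operatorname{mmse}(q_t),\qquad\mathbb E\langle u^t-\beta_0,u^t\rangle/p\to0.\tag{D.5}
$$
Put $\Delta_t=\operatorname{mmse}(q_t)-\operatorname{mmse}(q_{\rm alg})$, which tends to zero as $t\to\infty$.

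**Lemma D.2.** For each $t\ge1$, uniformly over sets $S$ of size $k$,
$$
\limsup_n\ \mathbb E\big\|\mathbb E[u^t-\beta_0\mid\mathcal D_S]\big\|^2/p\le\Delta_t .
$$

*Proof.* By permutation invariance, the expectation does not depend on $S$. We replace the observations outside $S$ by Gaussian side information.

Let $s_*=(1-c)/q_{\rm alg}$. Substitution in (D.1) shows that $\mathsf m(\alpha,s_*)=\operatorname{mmse}(q_{\rm alg})$. Since $q_t\ge q_{\rm alg}$, adding independent Gaussian noise to $Y_{s_*}$ produces an observation $Y^t$ of $\beta_0$ with noise variance $q_t/(1-c)$.

Run (A.1) with row weights $\mathbf 1\{i\in S\}/\delta$, so that $\kappa=c$. Use the estimates
$$
v^0=(\mathbb EB)\mathbf 1,\qquad v^t=\eta^\star_{q_t}\big(c\beta_0+\xi^t+(1-c)Y^t\big).
$$
By induction using (A.2), $G^t$ has variance $cq_t$. The total noise in the argument of $\eta^\star_{q_t}$ therefore has variance $q_t$, and $\mathbb E\|v^t-\beta_0\|^2/p\to\operatorname{mmse}(q_t)$.

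By (A.3), $v^t$ is a function of $\mathcal D_S$, $Y_{s_*}$ and independent noise. Jensen's inequality, orthogonality and Lemma D.1 give
$$
\frac1p\mathbb E\big\|\mathbb E[v^t-\beta_0\mid\mathcal D_S]\big\|^2\le\frac1p\mathbb E\big\|v^t-\mathbb E[\beta_0\mid\mathcal D_S,Y_{s_*}]\big\|^2=\frac1p\mathbb E\|v^t-\beta_0\|^2-\mathcal M_p(k,s_*)\le\Delta_t+o(1).\tag{D.6}
$$

It remains to compare $u^t$ with $v^t$. Let $(\check u^t,\check v^t)$ be a conditionally independent copy of $(u^t,v^t)$ given $(\beta_0,\mathcal D_S)$. It uses fresh observations outside $S$ and fresh side information. The four runs form one instance of (A.1) with $2n-k$ rows.

Any two of the four runs share exactly the rows in $S$, so $\kappa_{m\ell}=c/\delta$ for every pair. Their side information noises are independent. By (A.2), the covariance $C_t$ of the total noises of any pair satisfies the same recursion
$$
C_{t+1}=\frac c\delta\Big\{\sigma^2+\mathbb E\big[(\eta^\star_{q_t}(B+G)-B)(\eta^\star_{q_t}(B+G')-B)\big]\Big\},
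$$
where $G,G'$ have variance $q_t$ and covariance $C_t$. The initial value $C_1=(c/\delta)(\sigma^2+\operatorname{Var}B)$ is also the same. So the normalized inner product of the errors has the same limit for every pair, and
$$
\mathbb E\big\|\mathbb E[u^t-v^t\mid\beta_0,\mathcal D_S]\big\|^2=\mathbb E\langle u^t-v^t,\check u^t-\check v^t\rangle=o(p).
$$
By Jensen's inequality, the same bound holds when conditioning on $\mathcal D_S$ alone. Combining this with (D.6) proves the lemma. ∎

### D.3 Conclusion

Condition on the sets $I_m$ and the auxiliary randomness, and enlarge each $I_m$ to size $k$. Lemma D.2 and Cauchy–Schwarz give, uniformly in $m$,
$$
\big|\mathbb E\langle u^t-\beta_0,f_m\rangle\big|/p\le(\Delta_t+o(1))^{1/2}\big(\mathbb E\|f_m\|^2/p\big)^{1/2}.
$$
Sum over $m$, and use (D.5) together with
$$
\|f-\beta_0\|^2\ge\|u^t-\beta_0\|^2+2\langle u^t-\beta_0,f-u^t\rangle .
$$
This yields
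$$
\liminf_n\mathbb ER(f)\ge\sigma^2+\operatorname{mmse}(q_t)-2W\sqrt{\Delta_t}.
$$
As $t\to\infty$, the right side tends to $R_{\rm alg}$. ∎
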